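# The noncommutative Herz principle from the Cauchy–Schwarz inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a one-page proof of Anantharaman-Delaroche's noncommutative Herz majorization principle. It uses only the basic properties of the standard form and the Cauchy–Schwarz inequality. The same two lemmas also prove the reverse comparison for every amenable pair of von Neumann algebras. This replaces her three weak containment theorems by a single argument and removes their extra hypotheses.

## 1. Results and earlier work

Let $G$ be a locally compact group with a continuous action $\alpha$ on a von Neumann algebra $A$. Let $B\subset A$ be an invariant von Neumann subalgebra with the same unit. Write $\pi_A,\pi_B$ for the canonical unitary representations of $G$ on $L^2(A),L^2(B)$, and $\lambda_G$ for the left regular representation. For a bounded Radon measure $\mu$, put $\pi(\mu)=\int\pi(g)\,d\mu(g)$. Weak containment $\pi\prec\pi'$ means that $\|\pi(\mu)\|\le\|\pi'(\mu)\|$ for all bounded complex $\mu$.

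The main theorem is the following result of Anantharaman-Delaroche [AD, Theorem 3.1 and Corollary 3.4].

**Theorem A.** *For every bounded positive measure $\mu$ on $G$,*
$$\|\lambda_G(\mu)\|\le\|\pi_A(\mu)\|\le\|\pi_B(\mu)\|\le\mu(G).$$

Its complete proof is Section 2. Sections 3 and 4 prove the next two statements, which contain all the other theorems announced in the introduction of [AD].

**Theorem B.** *Suppose there is an equivariant conditional expectation $A\to B$, not necessarily normal. Then there is a net of isometries $V_j:L^2(B)\to L^2(A)$ such that, for all $\xi\in L^2(B)$ and $a,b\in B$,*
$$\|\pi_A(g)V_j\xi-V_j\pi_B(g)\xi\|\to0,\qquad \|a(V_j\xi)b-V_j(a\xi b)\|\to0,$$
*the first uniformly on compact subsets of $G$. In particular $\pi_B\prec\pi_A$.*

**Corollary C** ([AD, Theorem 5.3]). *For second countable $G$, the following are equivalent.*

1. *$A$ has an invariant state.*
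2. *The trivial representation is weakly contained in $\pi_A$.*
3. *$\pi_A(\mu)$ has spectral radius $1$ for some probability measure $\mu$ whose support generates a dense subgroup of $G$.*

### Known proofs of Theorem A

Special cases are due to Kesten, Herz, Pisier and Shalom; see [AD] for the history. The difficulty in the general case is the inequality
$$\langle\varphi^{1/2},\psi^{1/2}\rangle\le\langle(\varphi|_B)^{1/2},(\psi|_B)^{1/2}\rangle\qquad(\varphi,\psi\in A_*^+).\tag{1}$$
In [AD] it is deduced from the relative modular operator, an integral formula for the square root, and Kosaki's variational formula [K]. Theorem A then follows using spectral measures, convolution powers and Fell's absorption principle.

The shortest other routes to (1) that I know are these.

- Petz [P] compares two relative modular operators and applies operator monotonicity to these unbounded operators.
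- Uhlmann [U] uses the Pusz–Woronowicz geometric mean of forms [PW]. This must be identified with the inner product in (1), using the relative modular operator and an approximation by faithful functionals; see Yamagami [Y, §§3–4].
- Woronowicz's maximality theorem for self-polar forms [W] gives (1) after a $2\times2$ matrix amplification and a reduction to faithful functionals.

### What is new

We prove (1) directly for two arbitrary vectors, from two lemmas of a few lines each. Both nontrivial inequalities of Theorem A then follow by the same one-step estimate. The proof has no unbounded operator, operator monotonicity, variational formula, matrix amplification, reduction to faithful states, spectral theorem or absorption principle. It needs no separability assumption. Modular theory enters only through the existence of the standard form, which is needed to state the theorem.

The ingredients have classical sources. Lemma 2 is the iteration used for symmetrizable operators by Krein, Reid [R] and Lax [L]. The forms in (2) below are two-vector versions of the self-polar forms of Connes [C] and Woronowicz [W]. Proposition 3 is the corresponding version of Woronowicz's theorem and follows his idea of comparing two forms through a map of the algebra. For one faithful state, that map is the Accardi–Cecchini expectation [AC].

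The implication "equivariant expectation $\Rightarrow\pi_B\prec\pi_A$" was conjectured in [AD]. It is proved there when $B$ has a faithful normal invariant state, when $B$ is central, and for tensor product actions (Theorems 4.6, 4.8 and 4.14). Bannon, Marrakchi and Ozawa [BMO, Corollary A.2] proved the bimodule weak containment without a group, using an interpolation theorem of Pisier and Haagerup. De Commer and De Ro [DD] extended this to compact and discrete quantum groups acting on $\sigma$-finite algebras, using noncommutative $L^p$-spaces. To my knowledge, Theorem B is new for general locally compact groups. Our proof uses none of these results.

## 2. Proof of Theorem A

Inner products are linear in the second variable, and $\omega_\xi=\langle\xi,\,\cdot\,\xi\rangle$. We use the following basic properties of the standard form $(M,L^2(M),J,P_M)$ of a von Neumann algebra $M$ [H].

- **(S1)** The operators on $L^2(M)$ commuting with $M$ are exactly the right multiplications $R_b\xi=\xi b:=Jb^*J\xi$, $b\in M$. Moreover $\|R_b\|=\|b\|$.
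- **(S2)** The cone $P_M$ is self-dual, and $aP_Ma^*\subset P_M$ for $a\in M$. As for any self-dual cone, $L^2(M)$ is the complexification of the real Hilbert space $P_M-P_M$, and each vector of $P_M-P_M$ is a difference of two orthogonal vectors of $P_M$.
- **(S3)** Each $\varphi\in M_*^+$ is induced by a unique vector $\varphi^{1/2}\in P_M$. The canonical representation of an action satisfies $\pi_M(g)\varphi^{1/2}=(\varphi\circ\alpha_g^{-1})^{1/2}$.

For $\xi,\eta\in P_M$, define a bounded sesquilinear form on $M$ by
$$s_{\xi,\eta}(a,b)=\langle a\xi,\eta b\rangle .\tag{2}$$
It is positive, hence Hermitian, because $s_{\xi,\eta}(a,a)=\langle a\xi a^*,\eta\rangle\ge0$ by (S2).

If $M$ acts normally on a Hilbert space $H$ and $\xi\in H$, let $\xi_M\in P_M$ be the vector inducing the same functional on $M$. Thus $\|a\xi_M\|=\|a\xi\|$ for all $a\in M$.

**Lemma 1.** *Let $\xi,\eta\in H$, and let $T\in\mathcal B(H)$ commute with $M$. There is $c\in M$ with $\|c\|\le\|T\|$ and*
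$$\langle a\xi,T\eta\rangle=\langle a\xi_M,\eta_M\,c\rangle\qquad(a\in M).$$

*Proof.* The map $a\xi_M\mapsto a\xi$, extended by zero on $(M\xi_M)^\perp$, defines a partial isometry $U_\xi:L^2(M)\to H$ that intertwines the left actions of $M$. Define $U_\eta$ likewise. Then $U_\xi^*TU_\eta$ commutes with $M$, so it equals some $R_c$ by (S1). Evaluate it between $a\xi_M$ and $\eta_M$. ∎

**Lemma 2.** *Let $s$ be a bounded positive sesquilinear form on a normed space $X$, and let $t:X\times X\to\mathbb C$ satisfy $t(x,y)=\overline{t(y,x)}$. Suppose that for each $y\in X$ there is $y'\in X$ with $\|y'\|\le\|y\|$ and $t(\cdot,y)=s(\cdot,y')$. Then $t(x,x)\le s(x,x)$ for all $x$.*

*Proof.* The symmetry of $s$ and $t$ gives $s(x,y')=s(x',y)$. Put $x_0=x$ and $x_{n+1}=x_n'$. Then $s(x_m,x_n)=c_{m+n}$ depends only on $m+n$, and $C=\sup_n|c_n|$ is finite. By Cauchy–Schwarz,
$$|c_n|^2=|s(x_0,x_n)|^2\le c_0\,c_{2n}\le c_0\,C .$$
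Hence $C^2\le c_0C$, and $t(x,x)=c_1\le C\le c_0=s(x,x)$. ∎

**Proposition 3.** *Let $H$ be a normal Hilbert $M$-bimodule. Let $\xi,\eta\in H$ satisfy $\langle a\xi,\eta a\rangle\ge0$ for all $a\in M$. Then*
$$\langle a\xi,\eta a\rangle\le\langle a\xi_M,\eta_M\,a\rangle\qquad(a\in M).$$
*In particular $\langle\xi,\eta\rangle\le\langle\xi_M,\eta_M\rangle$.*

*Proof.* The form $t(a,b)=\langle a\xi,\eta b\rangle$ is positive, hence Hermitian. Lemma 1, with $T$ the right action of $b$, shows that $t$ and $s=s_{\xi_M,\eta_M}$ satisfy the hypothesis of Lemma 2. ∎

**Proof of Theorem A.** The bound $\|\pi_B(\mu)\|\le\mu(G)$ is trivial.

Let $(\sigma,P)$ be either $(\pi_A,P_A)$ or $(\lambda_G,L^2(G)_+)$. The operator $T=\sigma(\mu)$ preserves $P$. For orthogonal decompositions $\xi=\xi_+-\xi_-$ and $\eta=\eta_+-\eta_-$ with $\xi_\pm,\eta_\pm\in P$, we have
$$|\langle\xi,T\eta\rangle|\le\langle\xi_++\xi_-,\,T(\eta_++\eta_-)\rangle,$$
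and these changes of sign preserve the norms of the vectors. Complexification preserves the norm of an operator. Hence $\|T\|$ is the supremum of $\langle\xi,T\eta\rangle$ over unit vectors $\xi,\eta\in P$.

To prove $\|\sigma(\mu)\|\le\|\pi_M(\mu)\|$, it therefore suffices to find a norm-preserving equivariant map $p:P\to P_M$ with $\langle\xi,\eta\rangle\le\langle p\xi,p\eta\rangle$. Indeed, for unit vectors $\xi,\eta\in P$ we then have
$$\langle\xi,\sigma(\mu)\eta\rangle\le\int\langle p\xi,\pi_M(g)\,p\eta\rangle\,d\mu(g)\le\|\pi_M(\mu)\|.$$

*For $\sigma=\pi_A$ and $M=B$,* take $p\xi=\xi_B$. This map preserves norms and is equivariant by (S3). Proposition 3, applied to the $B$-bimodule $L^2(A)$, gives the required inequality, which is (1).

*For $\sigma=\lambda_G$ and $M=A$,* fix a unit vector $\zeta\in P_A$. Embed $L^2(G)$ isometrically in the $A$-bimodule $L^2(G;L^2(A))$, with pointwise actions, by
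$$\tilde f(h)=f(h)\,\pi_A(h)\zeta .$$
For $f\ge0$ take
$$pf=(\tilde f)_A=\Big(\int f(h)^2\;\omega_\zeta\circ\alpha_h^{-1}\,dh\Big)^{1/2}.$$
This map preserves norms, and it is equivariant by (S3) and left invariance of Haar measure. For $f_1,f_2\ge0$ the functions $\tilde f_1,\tilde f_2$ take values in $P_A$, so Proposition 3 applies. It gives $\langle f_1,f_2\rangle=\langle\tilde f_1,\tilde f_2\rangle\le\langle pf_1,pf_2\rangle$. ∎

## 3. Proof of Theorem B

We now also use Stinespring's dilation theorem and the Powers–Størmer inequality [H, Lemma 2.10]:

- **(S4)** $\|\varphi^{1/2}-\psi^{1/2}\|^2\le\|\varphi-\psi\|$ for $\varphi,\psi\in M_*^+$.

We write "ucp" for unital completely positive and denote composition by juxtaposition. Put $N=\mathcal B(L^2(B))\supset B$ and $\beta_g=\operatorname{Ad}\pi_B(g)$, so that $\beta_g|_B=\alpha_g|_B$. For a bounded measure $\nu$, in particular for an element of $L^1(G)$, let $\alpha_\nu=\int\alpha_g\,d\nu(g)$, and define $\beta_\nu$ likewise. These maps are normal. Let $A_c\subset A$ be the $C^*$-algebra of elements with norm-continuous orbit. It contains $\alpha_f(A)$ for every $f\in L^1(G)$.

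Lemmas 4 and 5 are the usual averaging argument and Day's convexity argument. The new step is Proposition 6.

**Lemma 4.** *Let $E_0:A_c\to B$ be an equivariant ucp map fixing $B\cap A_c$ pointwise. Then there is a conditional expectation $E:A\to B$ with $E\alpha_f=\alpha_fE$ for all $f\in L^1(G)$.*

*Proof.* Let $(h_k)$ be a two-sided approximate identity of probability densities in $L^1(G)$. After passing to a subnet, $E_0\alpha_{h_k}$ converges pointwise weak\* to a ucp map $E:A\to B$, which fixes $B$ pointwise.

Since $E_0$ commutes with Bochner integrals, $E_0\alpha_{f*h_k}=\alpha_fE_0\alpha_{h_k}$. In the limit, $E_0\alpha_f=\alpha_fE$. Also $E\alpha_f=\lim_k E_0\alpha_{h_k*f}=E_0\alpha_f$. ∎

Under the hypothesis of Theorem B, Lemma 4 applies. Fix such an $E$.

**Lemma 5.** *There is a net of normal ucp maps $E_i:A\to N$ such that, for every $\rho\in N_*$:*

- *(a) $\|\rho E_i\|\to0$ if $\rho|_B=0$;*
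- *(b) $\|(\rho E_i)|_B-\rho|_B\|\to0$;*
- *(c) $\|\rho E_i\alpha_g-\rho\beta_gE_i\|\to0$ uniformly on compact subsets of $G$.*

*Proof.* First, $E$ is a pointwise weak\* limit of normal ucp maps $A\to N$. To see this, let $e\in N$ be a projection of finite rank $n$. Completely positive maps $A\to eNe$ correspond to positive functionals on $M_n(A)$, among which the normal ones are weak\* dense. So $eE(\cdot)e$ is a pointwise limit of normal completely positive maps $F:A\to eNe$. Make them unital by passing to
$$F(1)^{-1/2}F(\cdot)F(1)^{-1/2}+\psi(\cdot)(1-e),$$
where $\psi$ is a fixed normal state and inverses are taken in $eNe$. Then let $e\uparrow1$.

For a normal ucp map $F:A\to N$, put $D_F(\rho,\nu)=\rho F\alpha_\nu-\rho\beta_\nu F$. Consider the family of all the functionals
$$\rho F\ \ (\text{for }\rho|_B=0),\qquad(\rho F)|_B-\rho|_B,\qquad D_F(\rho,f)\ \ (f\in L^1(G)).$$
It depends affinely on $F$, lies in a product of copies of $A_*$ and $B_*$, and tends weakly to $0$ as $F\to E$. The weak closure of a convex set equals its closure. Hence there is a net $(E_i)$ along which each of these functionals tends to $0$ in norm. This gives (a) and (b).

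For (c), note that $\|D_F(\rho,\nu)\|\le2\|\rho\|\|\nu\|$ and
$$D_F(\rho\beta_f,\delta_g)=D_F(\rho,f*\delta_g)-D_F(\rho,f)\,\alpha_g .$$
As $g$ ranges over a compact set, $f*\delta_g$ ranges over a compact subset of $L^1(G)$. So (c) holds for the functionals $\rho\beta_f$, and these are dense in $N_*$. ∎

Define $q_i:P_B\to P_A$ by $q_i\xi=(\omega_\xi E_i)^{1/2}$, where $\omega_\xi$ is regarded as a functional on $N$.

**Proposition 6.** *For $\xi,\eta\in P_B$ and $a,b\in B$,*
$$\langle a\,q_i\xi,\,(q_i\eta)\,b\rangle\to\langle a\xi,\eta b\rangle .$$

*Proof.* Write $\xi_i=q_i\xi$ and $\eta_i=q_i\eta$. Let $s=s_{\xi,\eta}$, a form on $B$, and $s_i=s_{\xi_i,\eta_i}$, a form on $A$. By polarization, it suffices to prove $\lim s_i(b,b)=s(b,b)$ for $b\in B$. All limits are taken along an arbitrary ultrafilter containing the tails of the net.

*Upper bound.* By (b) and (S4), $(\xi_i)_B\to\xi$ and $(\eta_i)_B\to\eta$. So Proposition 3 gives $\lim s_i(b,b)\le s(b,b)$.

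*Lower bound.* We first find, for each $b\in B$, elements $b_i\in A$ with $\|b_i\|\le\|b\|$ and
$$\sup_{x\in A,\ \|x\|\le1}\big|s_i(x,b_i)-\langle E_i(x)\xi,\eta b\rangle\big|\to0.\tag{3}$$
By scaling, assume $\|b\|=1$, and put $d=(1-bb^*)^{1/2}$. Take a Stinespring dilation $E_i(x)=W^*xW$, where $A$ acts normally on a Hilbert space $H$. Apply Lemma 1, with $M=A$ and $T=1$, to the vectors $(W\xi,0)$ and $(W(\eta b),W(\eta d))$ of $H\oplus H$. It gives a contraction $b_i\in A$ with
$$\langle E_i(x)\xi,\eta b\rangle=\langle x\xi_i,\zeta_i\,b_i\rangle,\qquad\text{where }\ \zeta_i=\big((\omega_{\eta b}+\omega_{\eta d})E_i\big)^{1/2}.$$
Since $bb^*+dd^*=1$, the functional $\omega_{\eta b}+\omega_{\eta d}-\omega_\eta$ vanishes on $B$. By (a) and (S4), $\|\zeta_i-\eta_i\|\to0$. This proves (3).

Fix these choices for all elements of $B$, and define
$$t(a,b)=\lim s_i(a_i,b_i),\qquad b'=\text{weak}^*\text{-}\lim E_i(b_i)\in N .$$
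Then $t(a,b)=\overline{t(b,a)}$ and $\|b'\|\le\|b\|$. By (a), every $\rho\in N_*$ vanishing on $B$ vanishes at $b'$, so $b'\in B$. Applying (3) to $a$, with $x=b_i$, gives $t(b,a)=s(b',a)$. Equivalently, $t(a,b)=s(a,b')$. Lemma 2 now yields $t(b,b)\le s(b,b)$.

Finally, $E_i(b)\to b$ weak\* by (b), so (3) gives $\lim s_i(b,b_i)=s(b,b)$. By Cauchy–Schwarz for $s_i$,
$$s(b,b)^2\le t(b,b)\,\lim s_i(b,b)\le s(b,b)\,\lim s_i(b,b).$$
Hence $s(b,b)\le\lim s_i(b,b)$. ∎

**Proof of Theorem B.** By (S3), (S4) and (c), for $\xi\in P_B$,
$$\|\pi_A(g)q_i\xi-q_i\pi_B(g)\xi\|^2\le\|\omega_\xi E_i\alpha_{g^{-1}}-\omega_\xi\beta_{g^{-1}}E_i\|\to0\tag{4}$$
uniformly on compact subsets of $G$. It remains to replace the $q_i$ by linear isometries.

*Claim.* Let $Q\subset P_B$ be compact and $\varepsilon>0$. For all large $i$ there is a linear isometry $V:L^2(B)\to L^2(A)$ with $\|V\xi-q_i\xi\|\le\varepsilon$ on $Q$.

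By (S4), $\|q_i\xi-q_i\eta\|^2\le(\|\xi\|+\|\eta\|)\|\xi-\eta\|$ for all $i$, so we may assume that $Q$ is finite. Choose a basis of $\operatorname{span}Q$ inside $Q$. Let $T_i$ be the linear map on $\operatorname{span}Q$ that agrees with $q_i$ on this basis.

Proposition 6 gives $\langle q_i\xi,q_i\eta\rangle\to\langle\xi,\eta\rangle$ on $Q$. Therefore $T_i^*T_i\to1$, and $\|T_i\xi-q_i\xi\|\to0$ for $\xi\in Q$. For large $i$, the isometry $T_i(T_i^*T_i)^{-1/2}$ on $\operatorname{span}Q$ satisfies the required estimate.

This isometry extends to $L^2(B)$ because $\dim L^2(B)\le\dim L^2(A)$. That inequality is clear if $A$ is finite-dimensional. Otherwise it holds because the continuous map $\xi\mapsto\xi_B$ from $P_A$ to $P_B$ has dense range, by (b) and (S4). This proves the claim.

Now let $K\subset G$ be compact and contain the identity, let $F\subset P_B$ be finite, and let $\varepsilon>0$. Apply the claim to $Q=\pi_B(K)F$. Take $i$ beyond any prescribed index $i_0$, and so large that (4) gives
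$$\|\pi_A(g)V\xi-V\pi_B(g)\xi\|\le3\varepsilon\qquad(g\in K,\ \xi\in F).$$
Index these isometries by $j=(K,F,\varepsilon,i_0)$. Since $P_B$ spans $L^2(B)$, the first convergence in Theorem B follows. Consequently $V_j^*\pi_A(\mu)V_j\to\pi_B(\mu)$ strongly for every bounded measure $\mu$, and so $\pi_B\prec\pi_A$.

Proposition 6 also gives $V_j^*aR_bV_j\to aR_b$ weakly for $a,b\in B$. For unitaries $a,b$ it follows that
$$\|aR_bV_j\xi-V_jaR_b\xi\|^2=2\|\xi\|^2-2\operatorname{Re}\langle aR_b\xi,\,V_j^*aR_bV_j\xi\rangle\to0 .$$
Unitaries span $B$, so the second convergence follows. ∎

## 4. Proof of Corollary C

(1)⇒(2) is Theorem B with $B=\mathbb C$.

(2)⇒(3). For every probability measure $\mu$ we have $1\le\|\pi_A(\mu^{*n})\|=\|\pi_A(\mu)^n\|\le1$. Since $G$ is second countable, we may choose $\mu$ with full support.

(3)⇒(1). We follow the argument of Derriennic–Guivarc'h and Bekka–Guivarc'h used in [AD]. Vector states do not depend on phases, so its passage to absolute values can be omitted.

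The contraction $\pi_A(\mu)$ has a spectral value $c$ with $|c|=1$. This is a boundary point of the spectrum, so there are unit vectors $\xi_n$ with $\|\pi_A(\mu)\xi_n-c\xi_n\|\to0$. Then
$$\int\|\pi_A(g)\xi_n-c\xi_n\|^2\,d\mu(g)=2-2\operatorname{Re}\langle c\xi_n,\pi_A(\mu)\xi_n\rangle\to0 .$$
Pass to a subsequence along which the integrand tends to $0$ almost everywhere, and let $E_0$ be a weak\* cluster point of the states $\omega_{\xi_n}|_{A_c}$. The stabilizer of $E_0$ is a closed subgroup of full $\mu$-measure, so it is $G$.

Lemma 4, with $B=\mathbb C$, gives a state $E$ on $A$ with $E\alpha_f=E$ for every probability density $f$. Hence $E\alpha_g=E\alpha_{f*\delta_g}=E$ for all $g\in G$. ∎
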